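\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,mathtools,enumerate,hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\seq}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\CC}{\mathbb{C}}
\DeclareMathOperator{\VV}{\mathbb{V}}
\newcommand{\K}{{\sf K}}
\newcommand{\Va}{{\sf V}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}

\title{A classification of Stone-type dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
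We determine the classes of Tychonoff spaces that are closed under closed subspaces and, with all continuous maps, are dual to a possibly infinitary variety of algebras. If there is no measurable cardinal there are exactly three non-trivial ones, given by the dualities of Stone, Gelfand, and Tarski. Some set-theoretic hypothesis is needed, for each strongly compact cardinal yields a further duality. With no such hypothesis we show that only the dualities of Stone and Gelfand occur for varieties of countable arity, and that there are exactly four dualities of this kind for compact ordered spaces. We deduce a classification of the ground algebras whose affine geometry is purely topological and Hausdorff. We also prove that the {\it Nullstellensatz} for all congruences forces a Tychonoff ground algebra to be compact whenever its Zariski and product topologies agree.
\end{abstract}

\maketitle

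\section{Introduction}\label{s:intro}
The subject of this paper is the question of which categories of topological spaces are dual to varieties of algebras. We first explain how the question arises in the affine geometry of an algebra, and then free it from that setting. The body of the paper proceeds in the opposite order.

Throughout, a \emph{variety} may be infinitary, and may have a proper class of operations provided that free algebras exist \cite{Slominski,Linton}. Let $A$ be an algebra, $\Va$ the variety it generates, and $\F(\mu)$ the free $\Va$-algebra on $\mu$ generators. A set $R$ of pairs of elements of $\F(\mu)$ has a solution set $\VV(R)\seq A^\mu$; such sets are called \emph{affine}. A subset $S\seq A^\mu$ determines the congruence $\CC(S)$ of all equations true on $S$. Caramello, Marra, and Spada \cite{CMS} lift this Galois connection to a dual adjunction. It restricts to a duality between affine sets, with term-definable maps, and the algebras presented by congruences $\theta$ with $\theta=\CC(\VV(\theta))$.

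In \cite[Section 6]{CMS} the dualities of Stone and Gelfand are recovered from this adjunction. Three things happen in both examples. Every congruence is fixed by $\CC\circ\VV$. The affine sets are the closed sets of a Hausdorff topology. The definable maps are exactly the continuous ones. The same three things happen in Tarski's duality for complete atomic Boolean algebras. In each case an entire variety turns out to be dual to a category of spaces, with all continuous maps, that is closed under closed subspaces. One would like to know what other dualities can be found in this way. We prove that, short of large cardinals, there are none.

The answer does not depend on the affine setting. Call a class of Tychonoff spaces a \emph{Stone-type class} if it is closed under closed subspaces, has a member with more than one point, and is dual to a variety. We assume no compactness, we do not prescribe the functors, and we do not require categorical products to carry the product topology. Our main result, Theorem \ref{thm:main}, is that \emph{if there is no measurable cardinal, the only Stone-type classes are those of the discrete spaces, the Stone spaces, and the compact Hausdorff spaces}. If the arities of the variety are bounded by a non-measurable cardinal, for instance if they are countable, only the last two occur, and this needs no hypothesis beyond ZFC. On the other hand, every strongly compact cardinal gives another Stone-type class (Proposition \ref{p:exotic}).

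For compact spaces we can also allow a closed partial order. Exactly two more dualities then appear, again in ZFC (Theorem \ref{thm:ordered}). Table \ref{tab:list} lists all five. In particular, a Stone-type class of compact spaces that contains any non-degenerate continuum must contain the real unit interval. There is no duality of this kind between Stone's and Gelfand's.

\begin{table}[h!]
\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Spaces} & \textbf{Variety} & \textbf{Ground algebra}\\ \hline
Discrete & Complete atomic Boolean algebras & $\{0,1\}$\\ \hline
Stone & Boolean algebras & $\{0,1\}$\\ \hline
Compact Hausdorff & Commutative unital $C^*$-algebras & $[0,1]$\\ \hline
Priestley & Bounded distributive lattices & $\{0,1\}$\\ \hline
Compact ordered & The variety of \cite{Abbadini} & $[0,1]$\\ \hline
\end{tabular}
\vspace{0.3cm}
\caption{The dualities that occur in Theorems \ref{thm:ordered} and \ref{thm:main}.}\label{tab:list}
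\end{table}

In Section \ref{s:affine} we return to affine adjunctions. We show that the first of the three properties above follows from the other two (Proposition \ref{p:null}), and we list all ground algebras that have them when there is no measurable cardinal (Theorem \ref{thm:ground}). We then drop every hypothesis on the definability of continuous maps. For a Tychonoff topological algebra whose affine sets are the closed sets of the product topology, the validity of $\theta=\CC(\VV(\theta))$ for all $\theta$ already implies compactness (Theorem \ref{thm:compactness}).

That the categories in Table \ref{tab:list} are dual to varieties is known. See \cite{Johnstone} for the first, second, and fourth rows. The third is due to Duskin \cite{Duskin}, with an axiomatisation in \cite{MR17}. The fifth is due to Abbadini \cite{Abbadini}, after Hofmann, Neves, and Nora \cite{HNN}. Our contribution is that the list is complete. Spaces with other structure do give other dualities, as in the theory of natural dualities \cite{CD} or the recent result on metric compact Hausdorff spaces in \cite{AH}.

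The closest earlier result we know concerns the opposite variance. Herrlich and Strecker \cite{HS} proved that compact Hausdorff spaces form the only non-trivial full epireflective subcategory of Hausdorff spaces that is itself varietal. Marra and Reggio \cite{MR20} characterise the same category among pretoposes by an axiom, filtrality, that expresses a form of compactness. Here compactness is a conclusion. In this respect Theorem \ref{thm:main} is a relative of Noble's theorem \cite{Noble} that a Hausdorff space all of whose powers are normal is compact. In our setting, however, the topology on the powers is unknown, and only equalisers are assumed to have an extension property.

The proofs adapt several techniques from general topology. The induction over sets of coordinates in Section \ref{s:compact} is modelled on Haydon's \cite{Haydon}. In Section \ref{s:general} we use the counting argument of Jones \cite{Jones}, an ultrafilter argument of Ginsburg and Saks \cite{GS}, and a variant of theorems of Mazur \cite{Mazur} and Uspenskij \cite{Uspenskij} about functions on products. For standard facts of topology and set theory we refer to \cite{Engelking,Jech}.

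\section{Stone-type classes}\label{s:classes}
Classes of spaces are closed under homeomorphism, and are regarded as categories with all continuous maps. We write $2=\{0,1\}$ and $\N$ for discrete spaces. A \emph{Stone space} is a compact Hausdorff zero-dimensional space. A \emph{continuum} is a non-empty compact connected Hausdorff space.

\begin{definition}\label{def:class}
A class $\K$ of Tychonoff spaces is a \emph{Stone-type class} if it is closed under closed subspaces, has a member with at least two points, and is dually equivalent to a variety $\Va$. A subset of $X\in\K$ is \emph{regular} if it has the form $\{x\mid f(x)=g(x)\}$ for continuous maps $f,g\colon X\to Y$ with $Y\in\K$.
\end{definition}

Fix such a class $\K$, and let $A\in\K$ be the dual of the free $\Va$-algebra on one generator. Since $\Va$ has coproducts, $\K$ has products. We denote them by $\bigotimes$ to distinguish them from topological products.

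\begin{lemma}\label{l:basic}\mbox{}
\begin{enumerate}[\textup{(}i\textup{)}]
\item The space $\bigotimes_\alpha X_\alpha$ is the Cartesian product of the $X_\alpha$, with a topology that contains the product topology. A map into it from a member of $\K$ is continuous if, and only if, its components are.
\item Regular sets are closed under intersections and under inverse images along arrows of $\K$. Clopen sets are regular. The union of a regular set with an intersection of clopen sets is regular.
\item Every member of $\K$ embeds as a regular subset in a $\K$-power of $A$. In particular $A$ has at least two points.
\item If $R$ is regular in $X\in\K$, every continuous map $R\to A$ extends continuously to $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The one-point space and $2$ belong to $\K$. The former represents the underlying-set functor, which therefore preserves products. This gives (i).

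In (ii), inverse images are obtained by composition, intersections by mapping into a product, and clopen sets by mapping into $2$. Suppose $R$ is defined by $f=g$, and $U$ is clopen. Let $g'$ agree with $f$ on $U$ and with $g$ elsewhere. Then $R\cup U$ is defined by $f=g'$. Finally, $R\cup\bigcap_i U_i=\bigcap_i(R\cup U_i)$.

Regular subsets are closed, so they belong to $\K$, and they are the equalisers of $\K$. They therefore correspond to the regular epimorphisms of $\Va$, that is, to surjective homomorphisms. Now (iii) says that each algebra is a quotient of a free algebra, and (iv) says that a free algebra is projective with respect to surjections.
\end{proof}

\begin{lemma}\label{l:sep}
Let $R$ be regular in $X\in\K$, and let $R_0$ be clopen in $R$. There is a continuous $\f\colon X\to[0,1]$ that factors through a continuous map $X\to A$, and is $0$ on $R_0$ and $1$ on $R\setminus R_0$.
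\end{lemma}
\begin{proof}
Choose $a_0\neq a_1$ in $A$. Extend to $X$ the map sending $R_0$ to $a_0$ and $R\setminus R_0$ to $a_1$. Compose with a continuous function $A\to[0,1]$ sending $a_i$ to $i$.
\end{proof}

\section{The compact case}\label{s:compact}
This section takes place in ZFC. Our first goal is the following.

\begin{theorem}\label{thm:compact}
A Stone-type class of compact spaces is the class of all Stone spaces or the class of all compact Hausdorff spaces.
\end{theorem}

Let $\K$ be such a class. A continuous bijection between compact Hausdorff spaces is a homeomorphism, so products in $\K$ carry the product topology. Hence $\K$ contains all Stone spaces. By Lemma \ref{l:basic}(ii), closed subsets of Stone spaces are regular.

Assume that some member of $\K$ is not a Stone space. It then has a non-degenerate component, so $\K$ contains a continuum $K'$ with two distinct points $u,v$. We shall show that $A$ is path-connected. Note that $K'$ need not be metrisable, and need not contain an arc.

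\subsection{Two auxiliary maps}\label{ss:aux}
The space $K\coloneqq(K'\times\{u\})\cup(\{v\}\times K')$ is a continuum in $\K$. Its two projections to $K'$ agree exactly at $k_0\coloneqq(u,u)$ and $k_1\coloneqq(v,v)$. Thus $\{k_0,k_1\}$ is regular in $K$.

Regard $A$ as a subspace of a cube $[0,1]^\Lambda$. Let $C\seq[0,1]$ be the Cantor set and $q\colon C\to[0,1]$ the usual monotone continuous surjection. We also write $q$ for the induced maps $C^S\to[0,1]^S$. By Lemma \ref{l:basic}(iv) there is a continuous map
\begin{equation}\label{eq:r}
r\colon C^\Lambda\longrightarrow A\quad\text{ with }\quad r(z)=q(z)\text{ whenever }q(z)\in A.
\end{equation}

\begin{lemma}\label{l:h}
There is a continuous $h\colon C^\Lambda\times C^\Lambda\times K\to A$ such that $h(z,z',k_0)=r(z)$, $h(z,z',k_1)=r(z')$, and $h(z,z',-)$ is constant whenever $r(z)=r(z')$.
\end{lemma}
\begin{proof}
Put $Z=C^\Lambda\times C^\Lambda$ and $D=\{(z,z')\in Z\mid r(z)=r(z')\}$. Let $\mathscr B$ be the set of clopen subsets of $Z$ that miss $D$; its union is $Z\setminus D$. Define a continuous map $e\colon Z\times K\to Z\times K^{\mathscr B}$ as follows. The first coordinate of $e(w,k)$ is $w$, and its coordinate at $B\in\mathscr B$ is $k$ if $w\in B$ and $k_0$ otherwise. Then $e$ collapses each set $\{w\}\times K$ with $w\in D$ to a point, and makes no other identifications.

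The image $W$ of $e$ is a closed subspace of a member of $\K$. Its subset $W_0=e(Z\times\{k_0,k_1\})$ consists of the points whose coordinates at all $B\in\mathscr B$ lie in $\{k_0,k_1\}$. So $W_0$ is regular in $W$. The rules $e(z,z',k_0)\mapsto r(z)$ and $e(z,z',k_1)\mapsto r(z')$ define a map $W_0\to A$, which is continuous because $Z\times\{k_0,k_1\}\to W_0$ is a quotient map. Extend it to $W$ and compose with $e$.
\end{proof}

For $S\seq\Lambda$, let $A_S$ be the projection of $A$ to $[0,1]^S$. Call $S$ \emph{good} if, for each $\alpha\in S$, the $\alpha$-coordinates of $r(z)$ and $h(z,z',k)$ depend only on $z|_S$, $z'|_S$, and $k$. Unions of good sets are good. By the Stone--Weierstrass theorem, a continuous real function on a product of compact Hausdorff spaces depends on countably many coordinates. Closing off in countably many steps, we see that each $\alpha\in\Lambda$ lies in a countable good set.

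For good $S$ we have induced continuous maps
\[
r_S\colon C^S\to A_S,\qquad h_S\colon C^S\times C^S\times K\to A_S,
\]
which commute with the projections to smaller good sets. If $z,z'\in C^S$ and $q(z),q(z')\in A_S$, then
\begin{gather}
r_S(z)=h_S(z,z',k_0)=q(z),\qquad h_S(z,z',k_1)=q(z'),\label{eq:ends}\\
q(z)=q(z')\ \Longrightarrow\ h_S(z,z',k)=q(z)\text{ for all }k\in K.\label{eq:const}
\end{gather}
To see this, extend $z$ and $z'$ to points of $q^{-1}(A)$. For \eqref{eq:const}, use the same coordinates outside $S$ for both.

\subsection{Lifting paths}
We use the following case of Michael's finite-dimensional selection theorem \cite[Theorem 1.2]{Michael}.

\begin{theorem}[Michael]\label{thm:michael}
Let $(Q,d)$ be a complete metric space. Let $\Phi$ be a lower semicontinuous map from $[0,1]$ to the non-empty closed path-connected subsets of $Q$. Suppose that for every $\e>0$ there is $\delta>0$ such that, for all $t$, any two points of $\Phi(t)$ at distance less than $\delta$ are joined by a path in $\Phi(t)$ of diameter less than $\e$. Then any choice of points in $\Phi(0)$ and $\Phi(1)$ extends to a continuous selection of $\Phi$.\qed
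\end{theorem}

\begin{lemma}\label{l:lift}
Let $S\seq S'$ be good sets with $S'\setminus S$ countable, and let $a,b\in A$. Every path $\gamma$ in $A_S$ from $a|_S$ to $b|_S$ lifts to a path in $A_{S'}$ from $a|_{S'}$ to $b|_{S'}$.
\end{lemma}
\begin{proof}
Fix a metric $d$ for the compact metrisable space $Q=[0,1]^{S'\setminus S}$. The sets
\[
\Phi(t)\coloneqq\{y\in Q\mid(\gamma(t),y)\in A_{S'}\}
\]
are non-empty and closed. It suffices to check the hypotheses of Theorem \ref{thm:michael}.

For lower semicontinuity, let $t_n\to t$ and $y\in\Phi(t)$. Choose $z_n\in C^S$ with $q(z_n)=\gamma(t_n)$, and $w\in C^{S'\setminus S}$ with $q(w)=y$. By \eqref{eq:ends} for $S$, we have $r_{S'}(z_n,w)=(\gamma(t_n),y_n)$ for some $y_n\in\Phi(t_n)$. Let $z$ be a cluster point of $(z_n)$. Then $q(z)=\gamma(t)$, so $r_{S'}(z,w)=(\gamma(t),y)$ by \eqref{eq:ends} for $S'$. Hence $y$ is a cluster point of $(y_n)$, and $\liminf_n d(y,\Phi(t_n))=0$. As this holds for every sequence $t_n\to t$, the map $\Phi$ is lower semicontinuous.

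Next consider the compact space
\[
M\coloneqq\{(z,w,w')\in C^S\times C^{S'\setminus S}\times C^{S'\setminus S}\mid q(z,w),\,q(z,w')\in A_{S'}\}.
\]
For $(z,w,w')\in M$, the map $k\mapsto h_{S'}((z,w),(z,w'),k)$ has constant $S$-component $h_S(z,z,k)=q(z)$. The image of its $Q$-component is therefore a continuum $L(z,w,w')$ in the fibre of $A_{S'}$ over $q(z)$. By \eqref{eq:ends} it contains $q(w)$ and $q(w')$. In particular, each $\Phi(t)$ is connected.

The diameter of $L(z,w,w')$ is a continuous function on $M$. By \eqref{eq:const} it vanishes wherever $d(q(w),q(w'))$ does. Since $M$ is compact, for every $\e>0$ there is $\delta(\e)>0$ with the following property: for all $t$, any two points of $\Phi(t)$ at distance less than $\delta(\e)$ lie in a subcontinuum of $\Phi(t)$ of diameter less than $\e$.

It remains to replace continua by paths. Let $y,y'\in\Phi(t)$ with $d(y,y')<\delta(\e)$. Inside a subcontinuum of diameter less than $\e$, join them by a finite sequence with steps shorter than $\delta(\e/2)$. Replace each step by a finite sequence with steps shorter than $\delta(\e/4)$, inside a subcontinuum of diameter less than $\e/2$, and continue in this way. Index these sequences, repeating points if necessary, by successive subdivisions of $[0,1]$ whose mesh tends to $0$. We obtain a uniformly continuous map from a dense subset of $[0,1]$ into $\Phi(t)$. It extends to a path in $\Phi(t)$ from $y$ to $y'$ that stays within $2\e$ of $y$. This is the uniform condition in Theorem \ref{thm:michael}. It also shows that the path components of the connected set $\Phi(t)$ are open, so that $\Phi(t)$ is path-connected.
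\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Choose distinct $a,b\in A$. Choose a well-ordered increasing chain of good sets from $\emptyset$ to $\Lambda$, continuous at limits, with countable successive differences. Starting from the constant path in the one-point space $A_\emptyset$, construct compatible paths from $a|_S$ to $b|_S$ in $A_S$ for each $S$ in the chain. At successor stages apply Lemma \ref{l:lift}. At a limit stage $S$, the earlier paths define a path in $[0,1]^S$. It lies in the closed set $A_S$, because every finite subset of $S$ occurs at an earlier stage.

We end with a non-constant path in $A$. As $A$ is Hausdorff, it contains an arc. Hence $[0,1]\in\K$, and $\K$ contains all closed subspaces of all cubes.
\end{proof}

\subsection{Compact ordered spaces}\label{ss:ordered}
A \emph{compact ordered space} is a compact Hausdorff space with a closed partial order. Morphisms are continuous monotone maps, and subspaces carry the induced order. Every compact ordered space embeds in a power of the chain $[0,1]$, by \cite{Nachbin}. It is a \emph{Priestley space} if, whenever $x\not\leq y$, some clopen up-set contains $x$ and omits $y$.

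\begin{theorem}\label{thm:ordered}
Let $\K$ be a full subcategory of compact ordered spaces that is closed under isomorphisms and closed subspaces, and has a member with at least two points. Then $\K$ is dual to a variety if, and only if, it consists of
\begin{enumerate}[\textup{(}i\textup{)}]
\item all trivially ordered Stone spaces, or
\item all trivially ordered compact Hausdorff spaces, or
\item all Priestley spaces, or
\item all compact ordered spaces.
\end{enumerate}
\end{theorem}
\begin{proof}
The four dualities were recalled in Section \ref{s:intro}. Conversely, let $\K$ be dual to a variety. If all its members are trivially ordered, apply Theorem \ref{thm:compact}. Otherwise $\K$ contains the two-element chain. Products in $\K$ carry the product topology as before, and maps from the two-element chain show that they carry the product order. So $\K$ contains all Priestley spaces.

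Define regular subsets and $A$ as in Section \ref{s:classes}, using monotone maps. Items (iii) and (iv) of Lemma \ref{l:basic}, and closure of regular sets under intersections, hold with the same proofs. Closed subsets of a Priestley space are regular. Indeed, the sets $U\setminus U'$, for clopen up-sets $U'\seq U$, form a base, and the complement of such a set is the equaliser of the characteristic maps of $U$ and $U'$.

If $A$ is a Priestley space then so is every member of $\K$, and we are in case (iii). Assume instead that there are $x\not\leq y$ in $A$ such that every clopen up-set containing $x$ contains $y$. It suffices to show that $\K$ contains the chain $[0,1]$.

Embed $A$ in an ordered cube $[0,1]^\Lambda$. With the order inherited from $[0,1]$, the space $C^\Lambda$ is a Priestley space, so we may choose a monotone $r$ as in \eqref{eq:r}. Since $r$ is onto, $A$ has a least element $\bot$ and a greatest element $\top$. As in Subsection \ref{ss:aux}, choose a countable $S\seq\Lambda$ such that $A_S$ has at least two points and $r(z)|_S$ depends only on $z|_S$.

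Let $c\in A_S$, and take $z\in C^S$ with $q(z)=c$. Write $\mathbf 1$ for the top of $C^{\Lambda\setminus S}$. Then $r(z,\mathbf 1)$ projects to $c$. Every point of $A$ over $c$ has the form $r(z,w)$, so it lies below $r(z,\mathbf 1)$. Thus $\tau(c)\coloneqq r(z,\mathbf 1)$ is the greatest point over $c$, and does not depend on $z$. The section $\tau\colon A_S\to A$ is continuous, because $q^{-1}(A_S)\to A_S$ is a quotient map. It is monotone, as one sees by taking for $z$ the least preimage of $c$. Hence $B\coloneqq\tau(A_S)$ is a metrisable retract of $A$ in $\K$, with distinct least and greatest elements.

We claim that between any $a<b$ in $B$ there is a third point of $B$. Consider the closed subspace
\[
P\coloneqq\{(\bot,\bot,0),(\top,\top,2)\}\cup\{(x,t,1)\mid t\in A\}\cup\{(t,y,1)\mid t\in A\}
\]
of $A\times A\times\{0<1<2\}$. Its first two projections agree at exactly four points. Send $(\bot,\bot,0)$ and $(y,y,1)$ to $a$, and send $(x,x,1)$ and $(\top,\top,2)$ to $b$. This assignment is monotone because $x\not\leq y$. It extends to a morphism $g\colon P\to B$, all of whose values lie between $a$ and $b$. If the claim failed, $g^{-1}(b)$ would be a clopen up-set of $P$. Pulling it back along $t\mapsto(x,t,1)$ shows that it contains $(x,y,1)$. Pulling it back along $t\mapsto(t,y,1)$ then shows that it contains $(y,y,1)$, a contradiction.

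Let $L$ be a maximal chain in $B$. It is closed, since the closure of a chain is a chain, and by compactness it carries the order topology. It is densely ordered by the claim and by maximality. It is also separable and has distinct end-points. Hence $L$ is isomorphic to $[0,1]$.
\end{proof}

\section{The general case}\label{s:general}
We return to an arbitrary Stone-type class $\K$. A set, or a cardinal, is \emph{non-measurable} if every countably complete ultrafilter on it is principal. All sets are non-measurable if, and only if, there is no (uncountable) measurable cardinal. The successor of a non-measurable cardinal is non-measurable. The argument divides according to whether $\N\in\K$.

\subsection{Classes that contain $\N$}
\begin{lemma}\label{l:discrete}
If $\N\in\K$, then $\K$ contains every non-measurable discrete space.
\end{lemma}
\begin{proof}
Let $D$ be non-measurable. Map $D$ by evaluation into the $\K$-power of $\N$ indexed by all functions $f\colon D\to\N$. This map is injective, and its image is discrete in the product topology. Let $z$ lie in the closure of the image in that topology. The subsets of $D$ whose characteristic function $f$ has $z_f=1$ form an ultrafilter. It contains $f^{-1}(z_f)$ for every $f\colon D\to\N$. So it is countably complete, hence principal, and $z$ is in the image. Thus the image is closed and discrete in the product topology, and therefore in the topology of the $\K$-power.
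\end{proof}

The next lemma bounds how fine the topology of a $\K$-product can be.

\begin{lemma}\label{l:sequences}
Suppose $\K$ has a non-discrete member. Then there is an infinite regular cardinal $\lambda$ with the following property. If $\Pi$ is a $\K$-product of discrete members of $\K$, and each coordinate of a sequence $(y_\alpha)_{\alpha<\lambda}$ in $\Pi$ is eventually equal to the corresponding coordinate of $y_\lambda\in\Pi$, then $y_\lambda$ is in the closure of $\{y_\alpha\mid\alpha<\lambda\}$ in $\Pi$.
\end{lemma}
\begin{proof}
Let $X\in\K$ be non-discrete. Let $\lambda$ be least such that some intersection of $\lambda$ open subsets of $X$ is not open. Then $\lambda$ is infinite and regular. Choose $x\in X$ and open sets $O_\alpha\ni x$, for $\alpha<\lambda$, whose intersection is not a neighbourhood of $x$. We construct a closed set $X'\ni x$ and a function $\ell\colon X'\to\lambda\cup\{\lambda\}$ such that:
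\begin{itemize}
\item the sets $\{\ell=\alpha\}$ and $\{\ell\geq\alpha\}$ are open in $X'$ for all $\alpha<\lambda$;
\item $\ell(x)=\lambda$, and $x$ is in the closure of $\{\ell<\lambda\}$.
\end{itemize}

If $\lambda>\omega$, the zero sets of $X$ are open, so we may shrink the $O_\alpha$ to clopen neighbourhoods of $x$. Take $X'=X$. Let $\ell(z)$ be the least $\alpha$ with $z\notin O_\alpha$, or $\lambda$ if there is none. The first condition holds by the minimality of $\lambda$, and the second by the choice of the $O_\alpha$.

If $\lambda=\omega$, there is a continuous $f\colon X\to[0,1]$ with $x\in f^{-1}(0)\seq\bigcap_\alpha O_\alpha$. Then $x$ is in the closure of the union of the sets $B_n=f^{-1}[\frac1{n+1},\frac1n]$, $n\geq1$. The same is then true of the sets $B_{2n+j}$, $n\geq0$, for some $j\in\{1,2\}$. Take $X'=f^{-1}(0)\cup\bigcup_nB_{2n+j}$, with $\ell=n$ on $B_{2n+j}$ and $\ell=\omega$ on $f^{-1}(0)$.

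In either case $X'\in\K$, and the map $X'\to\Pi$ given by $z\mapsto y_{\ell(z)}$ has locally constant components. It is continuous by Lemma \ref{l:basic}(i). Continuity at $x$ gives the conclusion.
\end{proof}

\begin{proposition}\label{p:discrete}
If there is no measurable cardinal and $\N\in\K$, then $\K$ is the class of all discrete spaces.
\end{proposition}
\begin{proof}
By Lemma \ref{l:discrete}, $\K$ contains all discrete spaces. Suppose it has another member, and take $\lambda$ from Lemma \ref{l:sequences}. The cardinal $\nu=\beth_\lambda$ is a strong limit of cofinality $\lambda$, and $\lambda\leq\nu$. Let $T$ be the set of sequences in $\nu$ of length less than $\lambda$, and $B$ the set of those of length $\lambda$. Then $|T|=\nu$ and $|B|=2^\nu$.

Let $D=\nu\cup\{*\}$ be discrete. For $\xi<\lambda$ and $b\in B$ define functions $e_\xi,d_b\colon T\cup B\to D$ as follows. Put $e_\xi(s)=s(\xi)$ if this is defined, and $e_\xi(s)=*$ otherwise. Let $d_b(s)$ be the least $\xi$ in the domain of $s$ with $s(\xi)\neq b(\xi)$, or $*$ if there is none. These functions are the coordinates of an injection $\iota$ of $T\cup B$ into a $\K$-power $\Pi$ of $D$. For $b\in B$, each coordinate of $(\iota(b|_\alpha))_{\alpha<\lambda}$ is eventually that of $\iota(b)$. So $\iota(B)$ lies in the closure of $\iota(T)$ in $\Pi$.

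The set $\iota(B)$ is discrete, since $\iota(b)$ is its only point with $d_b$-coordinate $*$. We show that it is closed in the product topology. Let $z$ be in its closure. Then on each finite set of coordinates $z$ agrees with some point of $\iota(B)$. In particular the $e_\xi$-coordinates of $z$ define a sequence $b\in B$. Suppose the $d_b$-coordinate of $z$ is not $*$, so that it is some $\xi<\lambda$. If $\iota(b')$ agrees with $z$ at $d_b$ and $e_\xi$, then both $b'(\xi)\neq b(\xi)$ and $b'(\xi)=b(\xi)$, which is absurd. So this coordinate is $*$, and it follows that $z=\iota(b)$.

Thus $\iota(B)$ is an intersection of clopen sets, and is regular in $\Pi$. By Lemma \ref{l:sep}, each of the $2^{2^\nu}$ functions $\iota(B)\to\{0,1\}$ extends to a continuous function $\Pi\to[0,1]$. Extensions of distinct functions differ on $\iota(T)$. But there are only $2^\nu$ functions $\iota(T)\to[0,1]$, a contradiction.
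\end{proof}

\subsection{Classes that omit $\N$}
Let $p$ be a non-principal ultrafilter on $\N$. A space is \emph{$p$-compact} if every sequence in it has a limit along $p$. Such a space is countably compact.

\begin{lemma}\label{l:p}
If $\N\notin\K$, there is a $p$ such that every member of $\K$ is $p$-compact.
\end{lemma}
\begin{proof}
Otherwise choose, for each $p$, a sequence without $p$-limit in some $X_p\in\K$. These are the components of a sequence in $\bigotimes_pX_p$. A cluster point of that sequence would be its $p$-limit for some $p$, and would project to a $p$-limit in $X_p$. So it has no cluster point. Its range is then an infinite closed discrete subspace, and $\N\in\K$.
\end{proof}

\begin{lemma}\label{l:countable}
Let $I$ be non-measurable, and let $Y_\alpha$, for $\alpha\in I$, be non-empty $p$-compact Hausdorff spaces. Every function $\f\colon\prod_{\alpha\in I}Y_\alpha\to[0,1]$ that preserves coordinatewise $p$-limits depends on only countably many coordinates.
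\end{lemma}
\begin{proof}
For $S\seq I$ put
\[
m(S)\coloneqq\sup\{|\f(y)-\f(y')|\mid y\text{ and }y'\text{ agree outside }S\}.
\]
This function is monotone and subadditive, and $m(\emptyset)=0$. For subsets $S_n$ of $I$, write $\lim_pS_n=\{\alpha\mid\{n\mid\alpha\in S_n\}\in p\}$. Then
\begin{equation}\label{eq:null}
\textstyle\lim_pS_n=\emptyset\quad\Longrightarrow\quad\lim_pm(S_n)=0.
\end{equation}
Indeed, choose $y_n,y_n'$ that agree outside $S_n$ and satisfy $|\f(y_n)-\f(y'_n)|\geq m(S_n)/2$. The two sequences have the same coordinatewise $p$-limit, and \eqref{eq:null} follows. Note that \eqref{eq:null} applies to disjoint sequences, and to sequences that decrease to $\emptyset$. In particular,
\[
E\coloneqq\{\alpha\in I\mid m(\{\alpha\})>0\}
\]
is countable. We must show that $m(I\setminus E)=0$.

Let $G$ be the group of subsets of $I$ under symmetric difference $\triangle$, modulo the sets on which $m$ vanishes. It has the invariant metric $m(S\mathbin\triangle S')$. Given any sequence $(S_n)$, put $S=\lim_pS_n$ and apply \eqref{eq:null} to the sets $S_n\mathbin\triangle S$. This shows that every sequence in $G$ has a cluster point. So $G$ is a compact abelian group in which every element has order at most $2$. Its continuous homomorphisms to $\mathbb Z/2$ therefore separate points.

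Fix such a homomorphism $\chi$. There is $\e>0$ such that $\chi(S)=0$ whenever $m(S)<\e$. Let $J$ be the ideal of those $S\seq I\setminus E$ such that $\chi$ vanishes on all subsets of $S$. It contains each $S\seq I\setminus E$ with $m(S)<\e$, and so each singleton of $I\setminus E$. It is closed under countable unions: if $S_n\in J$ increase to $S$, then $m(S\setminus S_n)<\e$ for some $n$, by \eqref{eq:null}. Again by \eqref{eq:null}, there is no infinite disjoint family of subsets of $I\setminus E$ outside $J$.

Suppose $I\setminus E\notin J$. By the last observation, some $S\seq I\setminus E$ outside $J$ cannot be split into two sets outside $J$. The subsets of $S$ outside $J$ then form a non-principal countably complete ultrafilter on $S$, contrary to the hypothesis on $I$. Hence $\chi(I\setminus E)=0$. As $\chi$ was arbitrary, $m(I\setminus E)=0$.
\end{proof}

A failure of compactness produces a function that depends on many coordinates.

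\begin{lemma}\label{l:witness}
Let $X\in\K$ be non-empty, and let $(F_\alpha)_{\alpha\in I}$ be non-empty closed subsets of $X$ with empty intersection. There are non-empty $Y_\alpha\in\K$ and a continuous $\f\colon\bigotimes_{\alpha\in I}Y_\alpha\to[0,1]$, factoring through a continuous map to $A$, such that $\bigcap_{\alpha\in E}F_\alpha=\emptyset$ whenever $\f$ depends only on the coordinates in $E\seq I$.
\end{lemma}
\begin{proof}
Let $Y_\alpha$ be the closed subspace $(X\times\{0\})\cup(F_\alpha\times\{1\})$ of $X\otimes2$. Write the points of $\bigotimes_\alpha Y_\alpha$ as $(x_\alpha,t_\alpha)_{\alpha\in I}$. Let $R_0$ be the set of points with all $x_\alpha$ equal, and $R_1$ the set of points with all $t_\alpha=1$. These closed sets are disjoint because $\bigcap_\alpha F_\alpha=\emptyset$. The first is regular and the second is an intersection of clopen sets, so their union is regular. Lemma \ref{l:sep} gives $\f$ with value $i$ on $R_i$.

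Suppose $\f$ depends only on $E$, and that some $x\in X$ lies in $F_\alpha$ for all $\alpha\in E$. The point with coordinates $(x,1)$ on $E$ and $(x,0)$ elsewhere lies in $R_0$. It agrees on $E$ with a point of $R_1$, which is a contradiction.
\end{proof}

\subsection{The classification}
\begin{theorem}[Classification of Stone-type dualities]\label{thm:main}
Let $\K$ be a Stone-type class, dual to the variety $\Va$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item If there is no measurable cardinal, then $\K$ is the class of all discrete spaces, of all Stone spaces, or of all compact Hausdorff spaces.
\item If the arities of the basic operations of $\Va$ are bounded by a non-measurable cardinal, then $\K$ is the class of all Stone spaces or of all compact Hausdorff spaces.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) If $\N\in\K$, apply Proposition \ref{p:discrete}. Otherwise take $p$ from Lemma \ref{l:p}. Suppose $X\in\K$ is not compact. Apply Lemma \ref{l:witness} to a family of closed sets with the finite intersection property and empty intersection. Every sequence in $\bigotimes_\alpha Y_\alpha$ has a $p$-limit. Since the projections are continuous, it is the coordinatewise $p$-limit. Thus $\f$ preserves coordinatewise $p$-limits. By Lemma \ref{l:countable}, it depends only on a countable set $E$. Then $\bigcap_{\alpha\in E}F_\alpha=\emptyset$, contrary to the countable compactness of $X$. So all members of $\K$ are compact, and Theorem \ref{thm:compact} applies.

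(ii) Let $\kappa$ be an infinite non-measurable bound on the arities. Each element of a coproduct in $\Va$ is generated by at most $\kappa$ of the summands, because the elements with this property form a subalgebra. Dually, each continuous map from a $\K$-product to $A$ factors through a subproduct with at most $\kappa$ factors.

If $\N\in\K$, then the discrete space $\kappa^+$ belongs to $\K$ by Lemma \ref{l:discrete}. Apply Lemma \ref{l:witness} to its non-empty final segments. It follows that at most $\kappa$ of them have empty intersection, which is false. So $\N\notin\K$. Now argue as in (i), applying Lemma \ref{l:countable} to a subproduct with at most $\kappa$ factors through which $\f$ factors.
\end{proof}

\section{Affine dualities}\label{s:affine}
From now on $A$ is an algebra with at least two elements, and $\Va$ is the variety it generates. We identify $\F(\mu)$ with the algebra of term functions $A^\mu\to A$. We say that $A$ satisfies the \emph{full Nullstellensatz} if $\CC(\VV(\theta))=\theta$ for every cardinal $\mu$ and every congruence $\theta$ on $\F(\mu)$. In that case the adjunction of \cite[Section 4]{CMS} restricts to a duality between $\Va$ and the category of affine sets and definable maps, under which $\F(\mu)$ corresponds to $A^\mu$.

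\subsection{When continuous maps are definable}
In this subsection we consider two conditions on $A$.

\begin{assumption}\label{ass:top}
For every $\mu$, the affine subsets of $A^\mu$ are the closed sets of a topology, called the \emph{Zariski topology}.
\end{assumption}

Inverse images of affine sets under definable maps are affine. So definable maps are Zariski-continuous. The second condition is the converse.

\begin{assumption}\label{ass:full}
Every Zariski-continuous map from an affine set to $A$ is the restriction of a term function.
\end{assumption}

\begin{proposition}\label{p:null}
Under Assumptions \ref{ass:top} and \ref{ass:full}, the algebra $A$ satisfies the full Nullstellensatz. If moreover the Zariski topology on $A$ is Hausdorff, the homeomorphic copies of affine sets form a Stone-type class dual to $\Va$.
\end{proposition}
\begin{proof}
Let $\theta=\{(f_i,g_i)\mid i\in I\}$ be a congruence on $\F(\mu)$. Consider the definable maps $f=(f_i)$ and $g=(g_i)$ from $A^\mu$ to $A^I$. Since $\theta$ relates each free generator to itself, there is a coordinate projection $\pi\colon A^I\to A^\mu$ such that $\pi f$ and $\pi g$ are the identity. The sets
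\[
Y_f=\{y\in A^I\mid y=f\pi(y)\},\qquad Y_g=\{y\in A^I\mid y=g\pi(y)\}
\]
are affine, they are the images of $f$ and $g$, and $\pi(Y_f\cap Y_g)\seq\VV(\theta)$.

Let $(u,v)\in\CC(\VV(\theta))$. Then $u\pi$ and $v\pi$ agree on $Y_f\cap Y_g$. The map equal to $u\pi$ on $Y_f$ and to $v\pi$ on $Y_g$ is therefore continuous on the affine set $Y_f\cup Y_g$. So it is the restriction of a term function $t$. We have $u=t((f_i)_{i\in I})$ and $v=t((g_i)_{i\in I})$, whence $(u,v)\in\theta$. This proves the first statement.

If $A$ is Hausdorff, so is every affine set $X$, since the projections are continuous. Two disjoint closed subsets of $X$ are sent to distinct points of $A$ by some term function, by Assumption \ref{ass:full}. So $X$ is normal, hence Tychonoff. Finally, closed subsets of affine sets are affine, and the continuous maps between affine sets are the definable ones.
\end{proof}

\begin{theorem}[Classification of ground algebras]\label{thm:ground}
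Suppose there is no measurable cardinal. Then $A$ satisfies Assumptions \ref{ass:top} and \ref{ass:full}, with a Hausdorff Zariski topology, if and only if one of the following holds.
\begin{enumerate}[\textup{(}i\textup{)}]
\item All functions $A^\mu\to A$ are term functions.
\item For some topology, $A$ is a retract of a Cantor cube $2^\Lambda$, and the term functions are the maps $A^\mu\to A$ that are continuous for the product topology.
\item The same holds with a cube $[0,1]^\Lambda$ in place of $2^\Lambda$.
\end{enumerate}
Accordingly, $\Va$ is equivalent to the category of complete atomic Boolean algebras, of Boolean algebras, or of commutative unital $C^*$-algebras.
\end{theorem}
\begin{proof}
Apply Proposition \ref{p:null} and Theorem \ref{thm:main}(i). If the affine sets are discrete, Assumption \ref{ass:full} gives (i). Otherwise they are compact, so the Zariski topology on $A^\mu$ is the product topology. Embed $A$ in $2^\Lambda$ or in $[0,1]^\Lambda$, according to the case. This cube is homeomorphic to an affine set, and by Assumption \ref{ass:full} the identity of $A$ extends to it.

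Conversely, (i) clearly implies the assumptions. In cases (ii) and (iii) the space $A$ contains a copy of $2$, respectively $[0,1]$. Hence the affine sets are exactly the closed sets of the product topology. A continuous map from such a set to $A$ extends to $A^\mu$: extend its coordinates in the cube, using clopen sets or Tietze's theorem, and then retract.
\end{proof}

\subsection{The \textsl{Nullstellensatz} forces compactness}
We now drop Assumption \ref{ass:full}, and consider instead the situation of \cite[Section 6.1]{CMS}, in which the Zariski and product topologies agree. This subsection takes place in ZFC.

\begin{theorem}\label{thm:compactness}
Suppose $A$ carries a Tychonoff topology such that, for the product topologies, all term functions are continuous and all closed subsets of all powers $A^\mu$ are affine. If $A$ satisfies the full Nullstellensatz, then $A$ is compact. If in addition $\Va$ is finitary, then $A$ is finite.
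\end{theorem}

We need a standard factorisation property, cf.\ \cite{NU}.

\begin{lemma}\label{l:factor}
Let $X$ be separable or countably compact. Every continuous $\Psi\colon X\times2^I\to\R$ depends on only countably many of the coordinates in $I$.
\end{lemma}
\begin{proof}
Fix $\e>0$. Let $O_i$ be the open set of those $x$ for which $|\Psi(x,s)-\Psi(x,s')|>\e$ for some $s,s'$ that differ only at $i$. By compactness of $2^I$, each point of $X$ has a neighbourhood that meets $O_i$ for only finitely many $i$. Under either hypothesis on $X$, only countably many $O_i$ are non-empty. Letting $\e$ run through $1/n$, we find a countable $E\seq I$ such that changing one coordinate outside $E$ never affects $\Psi$. By continuity, changing any set of coordinates outside $E$ does not affect it either.
\end{proof}

\begin{lemma}\label{l:lindelof}
Under the hypotheses of Theorem \ref{thm:compactness}, including the full Nullstellensatz, every closed $X\seq A^\mu$ that is separable or countably compact is Lindel\"of.
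\end{lemma}
\begin{proof}
Let $\mathscr G$ be a family of non-empty closed subsets of $X$ that contains $X$ and is closed under countable intersections. We must show that $\bigcap\mathscr G\neq\emptyset$. After adding two coordinates, we may assume that two of the projections $A^\mu\to A$ are constant on $X$, with different values.

For $f,g\in\F(\mu)$, put $(f,g)\in\theta$ if for every continuous $\rho\colon A\times X\to\R$ there is $F\in\mathscr G$ with
\[
\rho(f(x),x)=\rho(g(x),x)\quad\text{ for all }x\in F.
\]
This is an equivalence relation. It does not relate the two projections just mentioned, because $A$ is Tychonoff.

We show that $\theta$ is a congruence. Let $t\colon A^I\to A$ be a term function, let $(f_i,g_i)\in\theta$ for $i\in I$, and fix $\rho$. For $s\in2^I$, let $h_i^s$ be $f_i$ if $s_i=0$ and $g_i$ if $s_i=1$. The function
\[
\Psi(x,s)\coloneqq\rho\big(t((h^s_i(x))_{i\in I}),x\big)
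\]
is continuous on $X\times2^I$. By Lemma \ref{l:factor} it depends only on a countable set $E\seq I$ of coordinates. Identify elements of $2^I$ with subsets of $I$. Let $s\seq E$ be finite and $j\in E\setminus s$. Replacing the $j$-th argument of $t$ in $\Psi(x,s)$ by a variable $a\in A$ gives a continuous function of $(a,x)$. Since $(f_j,g_j)\in\theta$, it follows that $\Psi(x,s)=\Psi(x,s\cup\{j\})$ on some member of $\mathscr G$. Intersect these countably many members. On the intersection we have $\Psi(x,\emptyset)=\Psi(x,s)$ for all finite $s\seq E$, and so, by continuity,
\[
\Psi(x,\emptyset)=\Psi(x,E)=\Psi(x,I).
\]
Thus $\theta$ relates $t((f_i)_i)$ to $t((g_i)_i)$, as required.

Since $\theta$ is a proper congruence and $\CC(\emptyset)$ is not, the full Nullstellensatz gives $\VV(\theta)\neq\emptyset$. For each $F\in\mathscr G$ we have $\CC(F)\seq\theta$, so that $\VV(\theta)\seq\VV(\CC(F))=F$. Hence $\bigcap\mathscr G\neq\emptyset$.
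\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compactness}]
Suppose $A$ is not countably compact. Then it contains a closed copy of $\N$, and $A^{\omega_1}$ contains a closed copy of $\N^{\omega_1}$. The latter space is separable, by the Hewitt--Marczewski--Pondiczery theorem. It is not Lindel\"of: the sets $\{x\mid x\text{ is injective on }\alpha\}$, for $\alpha<\omega_1$, form a decreasing family of non-empty closed sets with empty intersection. This contradicts Lemma \ref{l:lindelof}. So $A$ is countably compact. By the same lemma it is Lindel\"of, and hence compact.

Now let $\Va$ be finitary. The congruences $\CC(U)$ on $\F(2)$, for $U$ a closed neighbourhood of the diagonal $\Delta\seq A^2$, form a directed family. Their union is thus a congruence. Its solution set is $\Delta$, so it equals $\CC(\Delta)$. Hence some $\CC(U)$ relates the two generators, which means that $U=\Delta$. So $A$ is discrete as well as compact.
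\end{proof}

\begin{corollary}\label{c:zfc}
Let $A$ satisfy Assumptions \ref{ass:top} and \ref{ass:full}. Suppose that the Zariski topology on $A$ is Hausdorff, and that on each $A^\mu$ it is the product topology. Then \textup{(}ii\textup{)} or \textup{(}iii\textup{)} of Theorem \ref{thm:ground} holds, whether or not measurable cardinals exist.
\end{corollary}
\begin{proof}
By Proposition \ref{p:null} and Theorem \ref{thm:compactness}, the affine sets form a Stone-type class of compact spaces. Use Theorem \ref{thm:compact} in place of Theorem \ref{thm:main} in the proof of Theorem \ref{thm:ground}.
\end{proof}

\section{Dualities from large cardinals}\label{s:large}
We finally show that the hypothesis of Theorem \ref{thm:main}(i) cannot simply be omitted. Recall that an uncountable regular cardinal $\kappa$ is \emph{strongly compact} if every proper $\kappa$-complete filter on a set extends to a $\kappa$-complete ultrafilter. The compactness argument below is classical, and goes back to Keisler and Tarski \cite{KT}.

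\begin{proposition}\label{p:exotic}
Let $\kappa$ be strongly compact, and let $A$ be the set $\{0,1\}$ with all operations of arity less than $\kappa$. The affine sets over $A$ give a Stone-type class that has a non-compact member and a non-discrete member.
\end{proposition}
\begin{proof}
The term functions are those that depend on fewer than $\kappa$ coordinates. The affine sets are therefore the closed sets of the topology on $2^\mu$ whose basic open sets prescribe fewer than $\kappa$ coordinates. So Assumption \ref{ass:top} holds, and $A$ is discrete.

Let $X\seq2^\mu$ be closed and $w\colon X\to2$ continuous. Suppose $w$ is not the restriction of a term function. Then for each $S\seq\mu$ with $|S|<\kappa$ there are $x_S,y_S\in X$ that agree on $S$, with $w(x_S)=0$ and $w(y_S)=1$. Take a $\kappa$-complete ultrafilter on the set of such $S$ that contains $\{S\mid\alpha\in S\}$ for each $\alpha<\mu$. Along it, $(x_S)$ and $(y_S)$ have the same coordinatewise limit $x$. By $\kappa$-completeness both converge to $x$ in the Zariski topology. Thus $x\in X$ and $0=w(x)=1$, a contradiction.

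So Assumption \ref{ass:full} holds, and Proposition \ref{p:null} applies. The affine set $2^\omega$ is infinite and discrete, whereas $2^\kappa$ has no isolated points.
\end{proof}

\begin{remark}
There are no measurable cardinals in G\"odel's constructible universe. It is therefore consistent with ZFC that there are exactly three Stone-type classes. If strongly compact cardinals are consistent, this statement is independent of ZFC. We have not determined the exact strength of its negation: a fourth class requires a measurable cardinal, and a strongly compact cardinal suffices. Nor do our results cover non-Hausdorff Zariski topologies or non-compact ordered spaces.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Abbadini} M.~Abbadini, \emph{The dual of compact ordered spaces is a variety}, Theory Appl. Categ. \textbf{34} (2019); arXiv:1902.07162.
\bibitem{AH} M.~Abbadini and D.~Hofmann, \emph{The dual of separated metric compact Hausdorff spaces is an infinitary variety of algebras}, arXiv:2611.20113 (2026).
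\bibitem{CMS} O.~Caramello, V.~Marra, and L.~Spada, \emph{General affine adjunctions, Nullstellens\"atze, and dualities}, J. Pure Appl. Algebra \textbf{225} (2021); arXiv:1412.8692.
\bibitem{CD} D.~M.~Clark and B.~A.~Davey, \emph{Natural dualities for the working algebraist}, Cambridge University Press, 1998.
\bibitem{Duskin} J.~Duskin, \emph{Variations on Beck's tripleability criterion}, Reports of the Midwest Category Seminar III, Lecture Notes in Math. 106, Springer, 1969, 74--129.
\bibitem{Engelking} R.~Engelking, \emph{General topology}, 2nd ed., Heldermann, 1989.
\bibitem{GS} J.~Ginsburg and V.~Saks, \emph{Some applications of ultrafilters in topology}, Pacific J. Math. \textbf{57} (1975), 403--418.
\bibitem{Haydon} R.~Haydon, \emph{On a problem of Pe{\l}czy\'nski: Milutin spaces, Dugundji spaces and AE(0-dim)}, Studia Math. \textbf{52} (1974), 23--31.
\bibitem{HS} H.~Herrlich and G.~E.~Strecker, \emph{Algebra $\cap$ topology $=$ compactness}, General Topology and Appl. \textbf{1} (1971), 283--287.
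\bibitem{HNN} D.~Hofmann, R.~Neves, and P.~Nora, \emph{Generating the algebraic theory of $C(X)$: the case of partially ordered compact spaces}, Theory Appl. Categ. \textbf{33} (2018); arXiv:1706.05292.
\bibitem{Jech} T.~Jech, \emph{Set theory}, 3rd ed., Springer, 2003.
\bibitem{Johnstone} P.~T.~Johnstone, \emph{Stone spaces}, Cambridge University Press, 1982.
\bibitem{Jones} F.~B.~Jones, \emph{Concerning normal and completely normal spaces}, Bull. Amer. Math. Soc. \textbf{43} (1937), 671--677.
\bibitem{KT} H.~J.~Keisler and A.~Tarski, \emph{From accessible to inaccessible cardinals}, Fund. Math. \textbf{53} (1964), 225--308.
\bibitem{Linton} F.~E.~J.~Linton, \emph{Some aspects of equational categories}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 84--94.
\bibitem{MR17} V.~Marra and L.~Reggio, \emph{Stone duality above dimension zero: axiomatising the algebraic theory of $C(X)$}, Adv. Math. \textbf{307} (2017), 253--287.
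\bibitem{MR20} V.~Marra and L.~Reggio, \emph{A characterisation of the category of compact Hausdorff spaces}, Theory Appl. Categ. \textbf{35} (2020); arXiv:1808.09738.
\bibitem{Mazur} S.~Mazur, \emph{On continuous mappings on Cartesian products}, Fund. Math. \textbf{39} (1952), 229--238.
\bibitem{Michael} E.~Michael, \emph{Continuous selections II}, Ann. of Math. \textbf{64} (1956), 562--580.
\bibitem{Nachbin} L.~Nachbin, \emph{Topology and order}, Van Nostrand, 1965.
\bibitem{Noble} N.~Noble, \emph{Products with closed projections II}, Trans. Amer. Math. Soc. \textbf{160} (1971), 169--183.
\bibitem{NU} N.~Noble and M.~Ulmer, \emph{Factoring functions on Cartesian products}, Trans. Amer. Math. Soc. \textbf{163} (1972), 329--339.
\bibitem{Slominski} J.~S{\l}omi\'nski, \emph{The theory of abstract algebras with infinitary operations}, Rozprawy Mat. \textbf{18} (1959).
\bibitem{Uspenskij} V.~V.~Uspenskij, \emph{A characterization of realcompactness in terms of the topology of pointwise convergence on the function space}, Comment. Math. Univ. Carolin. \textbf{24} (1983), 121--126.
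\end{thebibliography}

\end{document}
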